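# A note on D-branes in group manifolds: Page charge and ground-state energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stanciu's gauge invariant D0 charge to branes of any dimension in a compact simply connected Lie group. In dimension at least three, we prove that this charge and the homology class determine the least Born–Infeld energy that a quantised brane can reach by deformation, and that this energy vanishes exactly when both invariants do. Among the regular (twisted) conjugacy classes of simple groups, only those of SU(2) and the twisted ones of SU(3) have positive least energy. For two-dimensional branes in any simple group we compute the least energy and find all ground states.

## 1. Introduction

The stability of D-branes on conjugacy classes is usually attributed to a quantised flux. For a two-dimensional brane $N=\partial B$ in SU(2) at level $k$, carrying the gauge invariant two-form $\omega$, Stanciu [1] identified the conserved quantity as

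$$Q=\frac1{2\pi}\Big(\int_N\omega-\int_BH\Big)\pmod k. \tag{1}$$

The spherical branes have mass $4\pi kT|\sin(\pi Q/k)|$, where $T$ is the tension. She suggested that less symmetric branes might have the same mass and charge.

Later work developed charge and stability separately. The charge was interpreted in relative cohomology [2] and in twisted K-theory [3], and the K-groups were computed [4]. Linear stability was proved for SU(2) in [5], and for regular (twisted) classes of compact groups in [6]. In the matrix model valid at large level, Monnier [7] found that conjugacy classes of higher rank need not be ground states, and conjectured that spheres in a long-root SU(2) are. These results do not say when a charge bounds the Born–Infeld energy from below.

We answer this question at every level and without assuming any symmetry. For a $p$-dimensional brane $N=\partial B$ we replace (1) by

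$$Q(\gamma)=\frac1{2\pi}\Big(\int_N\omega\wedge\gamma-\int_BH\wedge\gamma\Big), \tag{2}$$

where $\gamma$ runs over the closed $(p-2)$-forms on the group $G$. Let $M$ be the infimum of the energy over all deformations of the brane, as defined in Section 2. We prove the following.

**(A)** *Let $G$ be compact and simply connected, and let $p\ge3$. Two connected quantised $p$-dimensional branes have the same $M$ if they are homologous and their difference has $Q=0$. Moreover, $M=0$ if and only if the brane is null-homologous and has $Q=0$.*

**(B)** *Let $G$ also be simple. A quantised regular (twisted) conjugacy class has $M>0$ if and only if $G=\mathrm{SU}(2)$, or $G=\mathrm{SU}(3)$ with the outer twist. In rank at least two, the untwisted regular classes reach arbitrarily small energy even through embedded branes.*

**(C)** *For $G$ simple and simply connected, a connected two-dimensional brane of any genus has $M=4\pi kT|\sin(\pi Q/k)|$. For $Q\neq0$, the only immersed branes attaining this value are translates of Stanciu's branes in a long-root $\mathrm{SU}(2)$.*

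Expression (2) is a Page charge in the sense of [8], and its periodicity is the one produced by the instantons of Maldacena, Moore and Seiberg [3]. The main new point is its completeness, stated in (A).

## 2. Semi-classical analysis

### 2.1 Branes and their deformations

Let $G$ be compact and simply connected, with bi-invariant metric $\mathsf g=\langle\,,\rangle$ and three-form $H(x,y,z)=\langle x,[y,z]\rangle$. On each simple factor we scale the metric so that $H$ has periods $2\pi k\mathbb Z$, where $k$ is the level of that factor. Recall that $H_2(G;\mathbb Z)=0$.

A *brane* $\mathcal N=(N,\iota,\omega)$ consists of a closed oriented manifold $N$ of dimension $p\ge2$, a smooth map $\iota:N\to G$, and a two-form with $d\omega=\iota^*H$. We do not require $\iota$ to be an embedding unless we say so. The energy, normalised as in [1], is

$$E(\mathcal N)=2\pi T\int_N\sqrt{\det(\iota^*\mathsf g+\omega)}.$$

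A *deformation* is a smooth map $I:[0,1]\times N\to G$ with a two-form $\Omega$ satisfying $d\Omega=I^*H$. It joins the two branes obtained by restriction to the ends.

Adding an exact form to $\omega$ is a deformation. Every homotopy of $\iota$ gives a deformation, by integrating $I^*H$ along $[0,1]$. Deformations preserve the relative periods of $(H,\omega)$. We write $M(\mathcal N)$ for the infimum of $E$ over all branes obtained by deforming $\mathcal N$.

### 2.2 The charge

Suppose that $\iota_*[N]=0$ in $H_p(G;\mathbb Z)$, and choose an integral chain $B$ bounding $\iota_*N$. By Stokes' theorem (2) vanishes for exact $\gamma$, so it defines an element of $H_{p-2}(G;\mathbb R)$.

Put $x=[H]/2\pi$. Changing $B$ shifts this element by a member of the discrete subgroup $\Lambda=x\cap H_{p+1}(G;\mathbb Z)$. The charge is therefore

$$Q(\mathcal N)\in H_{p-2}(G;\mathbb R)/\Lambda .$$

It is invariant under deformations, because $d(\Omega\wedge I^*\gamma)=I^*(H\wedge\gamma)$. For $p=2$ and $G$ simple it reduces to (1). The *difference* of two branes is their disjoint union with the second orientation reversed.

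### 2.3 A lower bound

At a point of $N$, choose a coframe in which $\iota^*\mathsf g=\sum\lambda_i^2(e^i)^2$. Expansion in principal minors gives

$$\det(\iota^*\mathsf g+\omega)=\sum_{J\subset\{1,\dots,p\}}\Big(\prod_{i\in J}\lambda_i^2\Big)\det\omega_{J^c}.$$

Every term is nonnegative. The terms with $|J|=p$ and $|J|=p-2$ show that

$$\operatorname{Vol}(\iota)\le\frac{E}{2\pi T},\qquad\Big|\int_N\omega\wedge\iota^*\gamma\Big|\le p\,\|\gamma\|_\infty\frac{E}{2\pi T}.$$

By the Federer–Fleming isoperimetric theorem [9], an integral $p$-cycle of sufficiently small volume $v$ in $G$ bounds an integral current of volume at most $Cv^{(p+1)/p}$. Take this current as $B$ in (2). For small $E$ we obtain $\iota_*[N]=0$ and $\|Q\|\le C'E$, in any fixed quotient norm.

Since $\Lambda$ is discrete, *$M=0$ forces both $\iota_*[N]=0$ and $Q=0$.*

## 3. Quantum considerations

The quantisation condition of [1,10] requires the relative class $[H,\omega]/2\pi\in H^3(\iota;\mathbb R)$ to be integral. Here $H^*(\iota)$ is the cohomology of the mapping cone. We shall use only that this class is rational.

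### 3.1 Quantised branes as homotopy classes

Let $\Pi:P\to G$ be the fibration with fibre $K(\mathbb Q,2)$ classified by $x\in H^3(G;\mathbb Q)$. The space $P$ is simply connected. The canonical trivialisation of $\Pi^*x$ gives a class $u\in H^3(\Pi;\mathbb Q)$ mapping to $x$. A class in $H^3(\iota;\mathbb Q)$ mapping to $x$ is a trivialisation of $\iota^*x$, so it equals $f^*u$ for some lift $f:N\to P$ of $\iota$.

Let $W$ be a manifold and $\phi:W\to P$ a map with $\Pi\phi$ smooth. Call a two-form $\Omega$ on $W$ *compatible* with $\phi$ if

$$d\Omega=(\Pi\phi)^*H\qquad\text{and}\qquad[H,\Omega]=2\pi\,\phi^*u.$$

Compatible forms exist by de Rham's theorem, and they pull back to compatible forms. They are unique up to exact forms because $H^2(G;\mathbb R)=0$.

By smooth approximation and homotopy lifting, any map to $P$ can be homotoped to one with smooth projection. The homotopy may be fixed near a closed set around which the projection is already smooth.

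Applying these remarks to $W=N$ and $W=[0,1]\times N$, we see that *every quantised brane is compatible with a lift $f$, and branes with homotopic lifts are deformations of one another.*

### 3.2 The charge as a homology class

The ring $H^*(G;\mathbb Q)$ is an exterior algebra, and $x$ can be taken as one of its generators. The Serre spectral sequence of $P$ has $E_2=H^*(G;\mathbb Q)\otimes\mathbb Q[y]$, with $d_3y^j=j\,x\,y^{j-1}$. Only the bottom row survives, so $\Pi^*$ is onto with kernel $x\,H^*(G;\mathbb Q)$.

The long exact sequence identifies $H^*(\Pi;\mathbb Q)$ with this kernel, and sends $u\cup\gamma$ to $x\cup\gamma$. Hence

$$H^{p+1}(\Pi;\mathbb Q)=u\cup H^{p-2}(G;\mathbb Q). \tag{3}$$

The reduced integral homology groups of $K(\mathbb Q,2)$ are rational vector spaces. By the relative Serre spectral sequence, so are the groups $H_*(\Pi;\mathbb Z)$. An element of $H_{p+1}(\Pi;\mathbb Z)$ therefore vanishes as soon as it pairs trivially with the classes (3). This is the reason for using a rational fibre.

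Now consider a null-homologous brane, possibly disconnected, with a compatible lift $f$ and $Q=0$. Choose $B$ so that (2) vanishes for every $\gamma$. The pair $(B,f_*N)$ defines a class $\beta\in H_{p+1}(\Pi;\mathbb Z)$ with boundary $f_*[N]$, and

$$\langle u\cup\gamma,\beta\rangle=\frac1{2\pi}\Big(\int_BH\wedge\gamma-\int_N\omega\wedge\iota^*\gamma\Big)=0.$$

Thus $\beta=0$, and so $f_*[N]=0$. Applied to the difference of the two branes in (A), this gives

$$f_{1*}[N_1]=f_{2*}[N_2]\quad\text{in }H_p(P;\mathbb Z). \tag{4}$$

### 3.3 Comparison of energies

Assume (4), with $N_1,N_2$ connected and $p\ge3$. We shall deform $\mathcal N_1$ to a brane of energy at most $E(\mathcal N_2)$. The first step is an argument of Hopf type, which Babenko and Brunnbauer [11] used to prove homological invariance of minimal entropy and systolic constants.

Take a smooth triangulation $\tau:K\to N_2$. After subdividing if necessary, choose a simplicial complex $X\supset K$ and a weak equivalence $e:X\to P$ extending $f_2\tau$. Write $f_1\simeq ea$. The $(p-1)$-skeleton $A$ of $X$ is simply connected, so the Hurewicz theorem gives $\pi_p(X,A)\cong H_p(X,A)$.

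The complement of a disc $\Delta\subset N_1$ has the homotopy type of a complex of dimension less than $p$. We may therefore assume that $a$ maps it into $A$. By (4), the class of $a|_\Delta$ is the sum of the oriented $p$-simplices of $K$. After a homotopy, $a$ maps disjoint simplices in $\Delta$ affinely onto these, one onto each, and maps everything else into $A$. Its image lies in a finite subcomplex $Y\supset K$ whose only $p$-simplices are those of $K$.

To make this map smooth, realise $Y$ in $\mathbb R^d$ with its vertices at the unit vectors. Let $W$ be the set of points at sup-distance less than $1/(2d)$ from $Y$. Choose a smooth function $\kappa$ which vanishes on $(-\infty,1/(2d)]$ and increases strictly thereafter. Define

$$\rho:W\to Y,\qquad\rho(z)_i=\kappa(z_i)\Big/\sum_j\kappa(z_j).$$

This map is smooth. Locally it takes values in a single simplex, which belongs to $K$ at points near $K$. On $Y$ it preserves each simplex, so it is homotopic to the identity.

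An interior point of a $p$-simplex has at most one preimage under $\rho|_Y$. Indeed, two preimages lie in that simplex and satisfy $\kappa(z_i)=\lambda\kappa(z_i')>0$ at its vertices. If $\lambda\ne1$, this contradicts $\sum z_i=\sum z_i'=1$.

Choose a smooth map $a'$ at sup-distance less than $1/(4d)$ from $a$. We can arrange that $a'=a$ on the compact set where $a$ has $p+1$ coordinates at least $1/(4d)$, since $a$ is affine near that set. Then $b=\rho a'$ is smooth and homotopic to $a$ in $Y$. Outside that compact set it takes values in the $(p-1)$-skeleton. Consequently $b$ is injective on the preimage $O$ of the open $p$-simplices, and has rank less than $p$ almost everywhere outside $O$.

Near $K$, the map $e\rho:W\to P$ equals $f_2\tau\rho$, and $\tau\rho$ is smooth. By Section 3.1, we can homotope $e\rho$ away from $K$ to a map $\phi$ with smooth projection. After subtracting an exact form, a compatible $\Omega$ equals $(\tau\rho)^*\omega_2$ near $K$. Since $\phi b\simeq f_1$, the brane

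$$\mathcal N_1'=(N_1,\ \Pi\phi b,\ b^*\Omega)$$

is a deformation of $\mathcal N_1$.

A vector in $\ker db$ is null for both the induced metric and the two-form. The energy density of $\mathcal N_1'$ therefore vanishes almost everywhere outside $O$. On $O$ it is the pull-back of the density of $\mathcal N_2$ by $\tau\rho b$, and this map is injective where its Jacobian is nonzero. Hence $E(\mathcal N_1')\le E(\mathcal N_2)$.

The hypotheses of (A) are unchanged when $\mathcal N_2$ is deformed, and they are symmetric in the two branes. It follows that $M(\mathcal N_1)=M(\mathcal N_2)$.

Finally, take for $\mathcal N_2$ a constant map of $S^p$ with $\omega=0$. Then a null-homologous brane with $Q=0$ deforms to one of zero energy. Together with Section 2.3, this proves (A).

## 4. Conjugacy classes

### 4.1 Collapse in higher rank

From now on $G$ is simple. Inner automorphisms only translate a twisted class, so we let $r$ be a diagram automorphism, possibly trivial, with derivative $R$. Let $\mathbb T$ be the $r$-fixed subtorus of the standard maximal torus. Its dimension $\ell$ is the number of $r$-orbits on the Dynkin diagram.

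We use the standard description of twisted classes [12]. The classes

$$\mathcal C(\xi)=\{r(h)e^\xi h^{-1}:h\in G\}$$

are parametrised by an $\ell$-simplex in $\operatorname{Lie}\mathbb T$. At interior points, which give the *regular* classes, the stabiliser is $\mathbb T$. At a vertex it is semisimple with maximal torus $\mathbb T$, and so has dimension at least $3\ell$.

A regular class is thus a map of $N=G/\mathbb T$, with $p=\dim G-\ell$. Moving $\xi$ to a vertex $v$ homotopes it into $\mathcal C(v)$, and

$$\dim\mathcal C(v)\le p-2\ell. \tag{5}$$

The deformed brane bounds a chain inside $\mathcal C(v)$. If $\ell\ge2$, every $(p-2)$-form vanishes on $\mathcal C(v)$, so $Q=0$. By (A), *every quantised regular class with $\ell\ge2$ has $M=0$.*

### 4.2 The two exceptions

We have $\ell=1$ only for SU(2) and for SU(3) with the outer twist. Put $\eta=h^{-1}dh$ and $I(\xi,h)=r(h)e^\xi h^{-1}$. The two-form of [1] pulls back to $\omega_\xi=\langle R\eta,\operatorname{Ad}_{e^\xi}\eta\rangle$. Applying the Polyakov–Wiegmann identity

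$$(g_1g_2)^*H=g_1^*H+g_2^*H-d\langle g_1^{-1}dg_1,dg_2\,g_2^{-1}\rangle$$

twice, we find

$$I^*H=d\big(\omega_\xi+2\langle d\xi,\eta\rangle\big)=d(\omega_\xi-F_\xi),\qquad F_\xi=2\langle\xi,d\eta\rangle.$$

For fixed $\xi$, the form $F_\xi$ is closed on $N$, and it depends linearly on $\xi$.

Let $\xi(t)=(1-t)v_0+tv_1$ join the two vertices. Then $I$ maps $[0,1]\times N$ onto $G$ with degree $\pm1$. Let $\gamma$ be the multiple of the closed form $*H$ for which $\int I^*(H\wedge\gamma)=2\pi k$. Since $p+1=\dim G$, the number $Q(\gamma)$ is defined modulo $k$.

For the class at $\xi(t)$, take $B$ to be the image of $[0,t]\times N$ together with a chain in $\mathcal C(v_0)$. By (5), $\omega\wedge\gamma$ and $H\wedge\gamma$ vanish on both vertex classes. Stokes' theorem then evaluates (2) as

$$\frac t{2\pi}\int_NF_{v_1-v_0}\wedge\iota^*\gamma.$$

The integral is independent of $t$, by homotopy invariance. At $t=1$, direct evaluation of (2) gives $-k$. Therefore

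$$Q(\gamma)=-kt\pmod k.$$

For SU(2) this is the charge of [1], with $t=\psi/\pi$ and $\psi$ the radius of the class. In both cases it is nonzero for $0<t<1$, so $M>0$ by Section 2.3.

### 4.3 Embedded deformations

The zero-energy branes of Section 3 are degenerate maps. We now show directly that *a connected embedded brane of dimension $p=2m\ge4$ lying in a coordinate ball reaches arbitrarily small energy through embeddings.*

This covers the untwisted regular classes in rank at least two. Indeed, $\exp$ is an embedding on the convex set where the eigenvalues of $\operatorname{ad}\xi$ have modulus less than $2\pi$.

We use two known theorems.

- **Schlenk [13, Theorem 3].** Consider a connected symplectic manifold of finite volume. The supremum of the volume fractions filled by symplectically embedded dilates of the polydisc with areas $(1,\dots,1,a)$ tends to one as $a\to\infty$.
- **The disc theorem [14].** In a connected manifold of dimension at least two, two equally oriented embeddings of a finite disjoint union of top-dimensional discs are ambient isotopic.

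Let $n=\dim G$. In a chart $j$, write the brane as $(j\nu,\ F+\nu^*B_j)$. Here $\nu:N\to\mathbb R^n$ is an embedding, $dB_j=j^*H$, and $F$ is closed. Isotopies of $j$ or $\nu$, and exact changes of $F$, give deformations through embeddings. Put $v=\int_N|F^m|/m!$ and fix $\epsilon>0$.

*The chart.* Use coordinates $(x,z,w,w')\in\mathbb R^2\times\mathbb R\times\mathbb R^{p-2}\times\mathbb R^{n-p-1}$. Let $\psi_0$ be smooth and nondecreasing, with $\psi_0(s)=s$ near zero and $\psi_0=\pi$ on $[1,\infty)$. Let $u_\delta(x,z)$ be the radial map from $\mathbb R^3$ to a long-root $\mathrm{SU}(2)$ with profile $(1-\delta)\psi_0+\delta\arctan$. Identifying $(w,w')$ with an element of $\mathfrak{su}(2)^\perp$, set

$$j_\delta=u_\delta(x,z)\exp\big(\delta\,(w,w')\big).$$

On any fixed ball this is a chart for small $\delta>0$. A suitable identification gives it the orientation of $j$, so the two charts are isotopic.

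As $\delta\to0$, $j_\delta$ converges smoothly to $u_0$, and its primitives $B_{j_\delta}$ can be chosen to converge to any given primitive of $u_0^*H$. By continuity of $E$, we may therefore compute with $j_0=u_0$.

Orient $\mathbb R^3$ so that $u_0^*H=-h\,dx^1\wedge dx^2\wedge dz$. Then $h\ge0$ is supported in the unit ball and has integral $2\pi k$. We take

$$B_{j_0}=-\beta\,dx^1\wedge dx^2,\qquad\beta(x,z)=\int_{-\infty}^zh(x,z')\,dz'.$$

*The embedding.* Near a maximum of a linear function, $\nu(N)$ is a graph over its tangent plane. Cut off the graphing function near that point, then move and rescale. We may thus assume that $\nu(N)\subset\{z\le-2\}$, and that it contains the flat patch $\{z=-2,\ w'=0,\ |x|<3,\ |w|<1\}$.

*The flux.* On $D=\{|x|\le2\}$ put $\sigma_D=(\beta(x,2)+\epsilon)\,dx^1\wedge dx^2$. Apply Schlenk's theorem to sufficiently many components of $\{F^m\ne0\}$. Then fill the large factor of each polydisc, up to a small fraction, with disjoint copies of $(D,\sigma_D)$. This gives finitely many disjoint symplectic product cells, outside which $\int|F^m|/m!<\epsilon$.

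By the disc theorem, a diffeomorphism of $N$ isotopic to the identity carries these cells into the flat patch. On each cell we take it to be the identity in $D$ and affine, with the appropriate orientation, in the other factor. Such a diffeomorphism changes $F$ by an exact form.

We may therefore assume that $F=\sigma_D+\sigma_U$ on $D\times U$, where $U$ is a disjoint union of cells in $w$-space. Its symplectic volume satisfies $\operatorname{vol}U\le v/(2\pi k)$.

*The deformation.* Choose cutoffs $\chi(x)$ and $\theta(w)$ with values in $[0,1]$, supported in the interiors of $D$ and $U$, with $\chi=1$ for $|x|\le1$. Raise the patch to the graph $z=-2+4\chi\theta$. It remains embedded throughout.

Outside $D\times U$ the map to $G$ is constant and $\omega=F$. On $D\times U$, put $s(w)=-2+4\theta(w)$. The map to $G$ is then $u_0(x,s(w))$, and

$$\omega=\big(\beta(x,2)-\beta(x,s(w))+\epsilon\big)\,dx^1\wedge dx^2+\sigma_U.$$

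At a point of $U$, choose linear Darboux coordinates with $ds$ proportional to $dw^1$. In the matrix $\iota^*\mathsf g+\omega$, the row and column of the conjugate coordinate $w^2$ contain only the entries $\pm1$ pairing it with $w^1$. Expanding along them removes all dependence on $ds$.

Hence $D\times U$ contributes exactly $\int_U\mathcal E(s(w))\,d\mathrm{vol}$ to $E/(2\pi T)$, where $\mathcal E(s)$ is the Born–Infeld integral of the slice $D$ at height $s$. The function $\mathcal E$ is bounded, and $\mathcal E(2)=4\pi\epsilon$. Taking $\theta=1$ on nearly all of $U$ gives

$$\frac E{2\pi T}\le2\epsilon+\frac{2\epsilon v}k.$$

This completes the proof of (B).

## 5. The two-dimensional case

We divide $\mathsf g$, $H$ and $\omega$ by $k/2\pi$. A long-root SU(2) is then a unit three-sphere, the periods of $H$ are $4\pi^2\mathbb Z$, and $|[x,y]|\le2|x||y|$. The sectional curvature is at most one, and the injectivity radius is $\pi$.

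We follow Almgren's strategy [15] of bounding the mean curvature of a minimiser. The area estimate is a form of the Li–Yau–Simon monotonicity argument [16], which has been adapted to curved spaces in [17]. We derive it because we need its remainder terms.

### 5.1 An area estimate

Let $S\ne0$ be an integral two-cycle with mass measure $\mu$ and tangent planes $\tau$. Suppose that $\int\operatorname{div}_\tau X\,d\mu=-\int\langle\mathbf h,X\rangle\,d\mu$ for all vector fields $X$, where $\mathbf h$ is bounded and normal.

Let $o$ be a point of density $\Theta\ge1$, as $\mu$-almost every point is. Let $r$ now denote the distance from $o$, and let $\xi$ be the left translate of $\nabla r$.

For $0<r<\pi$, the eigenvalues of $\operatorname{Hess}r$ on $\xi^\perp$ are $c\cot(cr)$, read as $1/r$ for $c=0$. Here $c^2\in[0,1]$ runs over the eigenvalues of $-\frac14(\operatorname{ad}\xi)^2$. Thus

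$$\mathcal D=\operatorname{tr}_\tau\big(\operatorname{Hess}r-\cot r\,(\mathsf g-dr^2)\big)\ge0.$$

Put $L=1+\epsilon-\cos r$ and $X=(\sin r/L)\nabla r$. Direct differentiation gives

$$\operatorname{div}_\tau X=-1+\frac{2\epsilon+\epsilon^2}{L^2}+|X^\perp|^2+\frac{\sin r}L\,\mathcal D.$$

Cut $X$ off in the shell $\pi-2\delta<r<\pi-\delta$. Since $|X|=O(\pi-r)$, the error is bounded by a constant times the measure of the shell, which tends to zero with $\delta$.

Also $L\le\epsilon+r^2/2$, so the lower limit of $\int2\epsilon L^{-2}d\mu$ as $\epsilon\to0$ is at least $4\pi\Theta$. Completing the square and using Fatou's lemma, we obtain

$$4\pi\Theta+\int_{r<\pi}\Big(\big|\cot\tfrac r2\,\nabla^\perp r+\tfrac12\mathbf h\big|^2+\cot\tfrac r2\;\mathcal D\Big)d\mu\ \le\ \int_{r<\pi}\big(1+\tfrac14|\mathbf h|^2\big)d\mu. \tag{6}$$

### 5.2 The energy bound

For an integral two-cycle $S=\partial B$ of area $\mathsf A$ and a real number $\Phi$, define

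$$V=\int_BH,\qquad a=\frac{\Phi-V}{4\pi}\in\mathbb R/\pi\mathbb Z,\qquad\mathsf E=\sqrt{\mathsf A^2+\Phi^2}.$$

A brane gives such a pair, with $S=\iota_*N$ and $\Phi=\int\omega$. For this pair $a=\pi Q/k$, and the triangle inequality gives $E\ge kT\,\mathsf E$. It therefore suffices to show that $\mathcal F=\mathsf E-4\pi|\sin a|$ is nonnegative.

Suppose it is not. A minimising sequence then has bounded $\mathsf A$ and $\Phi$, so a subsequence converges by the Federer–Fleming compactness theorem [9]. Under flat convergence, area is lower semicontinuous and $V$ is continuous modulo periods. Hence a minimiser exists. It has $\sin a\ne0$, and also $S\ne0$, because $|t|\ge|\sin t|$.

Varying $\Phi$ alone gives $|\Phi|/\mathsf E=|\cos a|$, that is,

$$\mathsf A=\mathsf E\,|\sin a|.$$

Next, move $S$ along a vector field $X$ and adjust $\Phi$ to keep $a$ fixed. This gives

$$\delta\mathsf A+\lambda\,\delta V=0,\qquad\lambda=\Phi/\mathsf A,\qquad\delta V=\int\langle X,[e_1,e_2]\rangle\,d\mu, \tag{7}$$

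where $e_1,e_2$ is an oriented orthonormal basis of $\tau$. So $\mathbf h=\lambda[e_1,e_2]$, which is normal and has length at most $2|\lambda|$. Now (6) yields

$$4\pi\le(1+\lambda^2)\mathsf A=\frac{\mathsf E^2}{\mathsf A}=\frac{\mathsf E}{|\sin a|}, \tag{8}$$

contradicting $\mathcal F<0$. Hence *every two-dimensional brane satisfies $E\ge4\pi kT|\sin(\pi Q/k)|$.*

### 5.3 Ground states

Suppose that $\mathcal F=0$ and $\sin a\ne0$. The pair is then a minimiser with $S\neq0$, and (8) is an equality. For almost every $o$, it follows that $\Theta=1$, that $r<\pi$ almost everywhere, and that both remainders in (6) vanish. By Fubini's theorem, there is a point $q$ at which the last two conclusions hold for almost every $o$.

The condition $\mathcal D=0$ at $q$ puts the projection of $\tau_q$ onto $\xi^\perp$ in the eigenspace $c=1$. That eigenspace is nonzero only when $\xi$ lies along a long coroot, and it is then the corresponding root plane. So $\xi$ and $\tau_q$ lie in one long-root $\mathfrak{su}(2)$.

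This subalgebra equals $\tau_q+[\tau_q,\tau_q]$, which does not depend on $o$. Since $o=q\exp(-r\xi)$, the cycle $S$ lies in a translate of a long-root $\mathrm{SU}(2)=S^3\subset\mathbb R^4$.

Let $\mathbf n$ be the unit normal to $\tau_q$ in this sphere. The vanishing of the square in (6) reads

$$o\cdot\mathbf n=\pm\lambda\,(1-o\cdot q),$$

with a fixed sign. This is the equation of a hyperplane, so $S$ is supported on a round two-sphere. By the constancy theorem and $\Theta=1$, it is that sphere with multiplicity one.

After a translation, $S$ is the conjugacy class bounding a ball of radius $\psi$, oriented by $H$. A radial variation in (7) gives $\lambda=-\cot\psi$.

For an immersed brane, equality in $E\ge kT\,\mathsf E$ forces $\iota$ to be a diffeomorphism onto this sphere, and $\omega$ to be $\lambda$ times the area form. In the original units,

$$\omega=-\frac k{4\pi}\sin2\psi\,\sin\theta\,d\theta\wedge d\phi,$$

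which is the form obtained in [1] from the gluing conditions. Conversely, these branes have $Q=-k\psi/\pi$ and $E=4\pi kT\sin\psi$.

It remains to show that every connected surface reaches the bound. Since $G$ is two-connected, any such brane deforms to a constant map. Further homotopies, using $\pi_3(G)$, shift $\int\omega$ by any multiple of $2\pi k$. Thus $Q$ classifies branes on a given connected surface up to deformation. Pulling back the round brane by a degree-one map that collapses the complement of a disc preserves both $Q$ and $E$. For $Q=0$, take a constant map with $\omega=0$. This proves (C).

## 6. Discussion

The charge (2) and the ordinary homology class are the only data that control the least Born–Infeld energy. The remaining twisted K-theory charges are conserved under our deformations, but they impose no lower bound. The untwisted SU(3) branes, for example, can carry nonzero K-theory charge [3] and still have $M=0$.

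Section 4.3 shows the mechanism. A brane of dimension at least four can gather its flux into thin families of discs, each carrying about $k$ units. The discs then shed this flux by sweeping across a three-sphere.

For a surface the outcome is rigid. The two-form and the radius of Stanciu's branes follow from minimising the energy at fixed charge, with no symmetry assumed. In particular, the deformations at fixed mass and charge contemplated in [1] do not exist among immersed surfaces in the Born–Infeld theory, apart from isometries. Result (C) is a counterpart of Monnier's conjecture for two-dimensional branes at finite level. It does not prove his statement about the matrix model.

All our results concern the Born–Infeld functional. The collapsing deformations are large and can develop structure below the string length, where derivative corrections matter. They are therefore consistent with the linear stability found in [6] and with the existence of exact boundary states. For the twisted branes of SU(3) we have proved $M>0$, but have not determined whether the classes themselves attain it.
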